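\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1.}}

\begin{document}

\title{Short proofs of sharpness and critical growth for parking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles perform independent random walks on $\Z^d$ and stop when they fill a
hole. Bou-Rabee and Panagiotis showed that, when particles and holes have equal
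densities, the expected number of visits to a site in $n$ rounds has order
$n^{(4-d)/4}$ for $d\leq3$ and $\log n$ for $d\geq4$. They also showed that,
when holes are in excess, the settling time has a stretched-exponential tail with
exponent $d/(d+2)$. We give short proofs of both results under the original
hypotheses. At criticality, one explicit supermartingale compares the particle
system with the divisible sandpile; for $d\geq3$ it shows that the two expected
odometers differ by $O(\log n)$. Below criticality, the proof reduces to an
elementary inequality at a single site.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Give each site $x$ of $\Z^d$ an integer $\eta(x)$, independently and with a
common law. A site with $\eta(x)>0$ starts with that many particles, and a site
with $\eta(x)<0$ starts with $|\eta(x)|$ holes. In every round, each
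\textbf{active} particle makes an independent simple random walk step. The
particles arriving at a site then fill its remaining holes, one particle per hole
and in uniformly random order. A particle that fills a hole \textbf{settles} for
good, and the others stay active. The case $\eta(x)=\pm1$ is the parking model of
\citet{DGJLS}.

Let $U_n(x)$ be the number of departures from $x$ in rounds $1,\ldots,n$; this is
the \textbf{particle odometer}. Let $S_t$ be the mean number of particles from the
origin that are still active after round $t$. With $P$ the transition operator of
simple random walk, the \textbf{divisible sandpile odometer} of
\citet{LevinePeres09} is given by
\begin{equation}\label{eq:divisible}
	u_0=0\,,\qquad u_{n+1}=(\eta+Pu_n)^+\,.
\end{equation}

\citet{BPpark} determined the decay of $S_t$ when $\E\eta(0)<0$ and the growth of
$\E U_n(0)$ when $\E\eta(0)=0$. These are Theorems~\ref{thm:sub}
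and~\ref{thm:master} and Corollary~\ref{cor:growth} below, numbered as in their
paper. We give simpler proofs of all three in full generality. Beyond textbook
inequalities, we use only the on-diagonal heat kernel bounds \eqref{eq:heat} and,
for Theorem~\ref{thm:sub}, the Donsker--Varadhan theorem \eqref{eq:DV}.

\subsection{Subcritical sharpness}

The first theorem holds for every negative mean.

\begin{theorem}[\citealp{BPpark}]\label{thm:sub}
	Assume that $\eta(0)$ is integrable with $\E\eta(0)<0$, that
	$\P(\eta(0)>0)>0$, and that $\E e^{\theta\eta(0)}<\infty$ for some $\theta>0$.
	Then, for all $t\geq1$,
	\[
		C^{-1}\exp\bigl\{-Ct^{d/(d+2)}\bigr\}\leq S_t\leq
		C\exp\bigl\{-ct^{d/(d+2)}\bigr\}\,.
	\]
\end{theorem}

\subsection{Critical growth}

The critical results assume that
\begin{equation}\label{eq:critical}
	\eta(0)\text{ is nonconstant},\qquad\E\eta(0)=0\,,\qquad
	\E e^{\theta|\eta(0)|}<\infty\ \text{ for some }\theta>0\,.
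\end{equation}

\begin{theorem}[\citealp{BPpark}]\label{thm:master}
	Under \eqref{eq:critical}, for all $n\geq2$,
	\[
		c\bigl(\E u_n(0)+\log n\bigr)\leq\E U_n(0)\leq
		C\bigl(\E u_n(0)+\log n\bigr)\,.
	\]
	The lower bound holds without the exponential moment.
\end{theorem}

\begin{corollary}[\citealp{BPpark}]\label{cor:growth}
	Assume \eqref{eq:critical}, and let $n\geq2$ and $t\geq0$. If $d\leq3$, then
	\[
		\E U_n(0)\asymp n^{(4-d)/4}\qquad\text{and}\qquad S_t\asymp(t+1)^{-d/4}\,.
	\]
	If $d\geq4$, then
	\[
		\E U_n(0)\asymp\log n\qquad\text{and}\qquad
		\frac c{t+1}\leq S_t\leq\frac{C\log(t+2)}{t+1}\,.
	\]
\end{corollary}

We obtain the upper bound in Theorem~\ref{thm:master} from an additive estimate.

\begin{theorem}[Additive comparison]\label{thm:additive}
	Under \eqref{eq:critical}, for all $n\geq1$,
	\[
		0\leq\E U_n(0)-\E u_n(0)\leq C\log(n+1)
		\begin{cases}
			n^{5/8}&d=1\,,\\
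			n^{1/4}&d=2\,,\\
			1&d\geq3\,.
		\end{cases}
	\]
\end{theorem}

In dimension three, the bound on this difference given by
\citet[Proposition~7.1]{BPpark} is $Cn^{1/8}(\log n)^{3/4}$. Their estimate also
controls $|U_n(0)-u_n(0)|$, whereas ours concerns only the means. We do not
reprove their results on the quenched comparison, the nearest hole, the
near-critical regime or the oriented walk.

\subsection{Outline and proof overview}

Section~\ref{sec:model} records the basic identities. Let $H_t$ count the holes
left after round $t$, and let $g_n$ be the Green function of the first $n$
positions of the walk. At criticality, the \textbf{hole potential}
\[
	V_n\coloneqq\sum_{t<n}P^{n-1-t}H_t
\]
has the same mean as $U_n$. It evolves by averaging except at sites that still
hold a hole, and no particle has ever left such a site. It therefore suffices to
bound $V_n(0)$ on the event $\{U_n(0)=0\}$. In Section~\ref{sec:comparison} we
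show that
\[
	\E\bigl[\one\{U_n(0)=0\}\,e^{\lambda V_n(0)}\bigm|\eta\bigr]
	\leq\prod_y\bigl(1-\lambda g_n(y)\bigr)^{\eta(y)}
\]
by giving each particle a weight that is space--time harmonic away from the origin
and multiplying the weights. The right side does not involve the odometer, so
there is no quadratic variation to estimate. Theorem~\ref{thm:additive} then
follows from Jensen's inequality. This step replaces the stack representation,
the Green function gradient bounds, the martingale Bernstein inequality, the
concentration estimate for $u_n$ and the moment bootstrap in \citet{BPpark}.

In Section~\ref{sec:lower} we prove $S_t\geq c/(t+1)$ by comparing two copies of
the process. One monotone quantity controls the density of their discrepancies, so
no discrepancy has to be followed for more than one round. In
Section~\ref{sec:growth} we estimate $\E u_n(0)$ directly and deduce
Theorem~\ref{thm:master} and Corollary~\ref{cor:growth}.

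Section~\ref{sec:subcritical} proves Theorem~\ref{thm:sub} and uses only
Section~\ref{sec:model}. If $Z$ is the number of unfilled holes in a finite set,
then $\E e^{-aZ}\leq e^{-a\E\widehat Z}$, where $\widehat Z$ is the same count
after a small density of particles has been added. This is a one-site inequality
followed by induction on the number of sites. It replaces a covariance estimate
and a differential inequality.

\subsection{Related work}

\subsubsection{The parking model}

Before \citet{BPpark}, the critical growth on $\Z$ was known up to a logarithmic
factor \citep{PRS,JJLS}, and Theorem~\ref{thm:sub} was known for parking on $\Z$
and at low density on $\Z^d$ \citep{DLS}. We take the overall plan from
\citet{BPpark}. The comparison with the divisible sandpile is their idea, and the
field $\Phi+V$ of Section~\ref{sec:comparison} equals their corrected odometer
$U-w$. They also introduced the two ideas behind Section~\ref{sec:subcritical}: a
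surviving particle has no unfilled hole in its range, and the density can be
raised without reaching criticality. Lemmas~\ref{lem:basic}
and~\ref{lem:monotone} appear in their Sections~2 and~3, and
Lemma~\ref{lem:sandpile} is due to \citet{BPsand}. We include proofs of all three.

\subsubsection{Annihilating systems}

The bound $c/t$ and the resampling that produces it go back to \citet{BL}.
\citet{CRS} extended the argument to immobile holes using labeled tracers, and
\citet{BPpark} adapted it to discrete time. Section~\ref{sec:lower} keeps this
coupling and changes only the bookkeeping.

\subsubsection{Martingales and sprinkling}

Summing a harmonic function over the particles is a standard way to build
martingales in internal diffusion-limited aggregation \citep{JLS}.
Lemma~\ref{lem:hole} is a multiplicative, time-dependent version. A related
supermartingale, for the steps entering a single site, is used by
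\citet[Lemma~8.2]{BPpark}. Lemma~\ref{lem:sprinkle} is close in spirit to the
percolation inequality of \citet{GrimmettPiza}, which relates the probability of an
increasing event to the mean Hamming distance from it at higher densities. It
tensorizes in the same way as the inequalities of \citet{Maurey}.

\subsection{Notation}

We write $\langle f,h\rangle\coloneqq\sum_xf(x)h(x)$, $\|f\|_r$ for the norm in
$\ell^r(\Z^d)$, and $\|Y\|_{L^r}$ for the norm of a random variable. Exponentials,
logarithms, and positive and negative parts of functions are taken pointwise. The
letter $X$ denotes a simple random walk independent of the model, $\P_x$ and $\E_x$
refer to this walk started at $x$, and $R_t\coloneqq\{X_0,\ldots,X_t\}$. The
constants $c,C\in(0,\infty)$ depend only on $d$ and the law of $\eta(0)$, and their
values may vary. The relation $\asymp$ means that the ratio of the two sides lies
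between two such constants.

\section{Particle odometer}\label{sec:model}

This section collects the identities and the random walk estimates used later.
Throughout, $\eta(0)$ is integrable.

Let $A_t(x)$ and $H_t(x)$ be the numbers of active particles and of unfilled holes
at $x$ after round $t$, and let $\zeta_t\coloneqq A_t-H_t$. Then $A_t=\zeta_t^+$,
$H_t=\zeta_t^-$ and $U_n=\sum_{t<n}A_t$. If $J_t(x)$ is the number of arrivals at
$x$ in round $t$, then
\begin{equation}\label{eq:dynamics}
	\zeta_0=\eta\,,\qquad\zeta_{t+1}=J_{t+1}-H_t\,.
\end{equation}
Since $H_t$ is nonincreasing in $t$,
\begin{equation}\label{eq:complement}
	H_t(x)>0\quad\Longrightarrow\quad U_{t+1}(x)=0\,.
\end{equation}
The state of $x$ after round $t$ is determined by the particles and holes that
start within distance $t$ of $x$. In particular, all these counts are integrable.

Let $\F_t$ be generated by $\eta$ and the first $t$ rounds. Given $\F_t$, the
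active particles take independent uniform steps. Thus, for finitely supported $f$,
\begin{equation}\label{eq:one-step}
	\E[J_{t+1}\mid\F_t]=PA_t\,,\qquad
	\E\bigl[e^{\langle f,J_{t+1}\rangle}\bigm|\F_t\bigr]
	=e^{\langle\log Pe^f,\,A_t\rangle}\,.
\end{equation}

\begin{lemma}\label{lem:basic}
	For all $t,n\geq0$,
	\[
		S_t=\E A_t(0)=\E H_t(0)+\E\eta(0)\,,\qquad
		\E u_n(0)\leq\E U_n(0)=\sum_{t<n}S_t\,.
	\]
\end{lemma}

\begin{proof}
	By translation invariance, the mean number of particles from $0$ that are
	active at $y$ equals the mean number from $-y$ that are active at $0$. Summing
	over $y$ gives $S_t=\E A_t(0)$, and hence the formula for $\E U_n(0)$.

	Summing \eqref{eq:dynamics} gives $U_{t+1}=\eta+J_1+\cdots+J_t+H_t$. With a bar
	denoting the conditional mean given $\eta$, \eqref{eq:one-step} yields
	\[
		\overline U_{t+1}=\eta+P\overline U_t+\overline H_t\,.
	\]
	Taking expectations gives $\E A_t(0)=\E\eta(0)+\E H_t(0)$. The display also
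	shows that $\overline U_{t+1}\geq(\eta+P\overline U_t)^+$, so
	$\overline U_n\geq u_n$ by induction.
\end{proof}

Let $p_k(x)\coloneqq\P_0(X_k=x)$, and define
\[
	g_n\coloneqq\sum_{k<n}p_k\,,\qquad\Phi_n\coloneqq\sum_{k<n}P^k\eta\,.
\]
Then $\Phi_{n+1}=\eta+P\Phi_n$ and $\Phi_n(0)=\langle g_n,\eta\rangle$. The local
central limit theorem \citep[Chapter~2]{LawlerLimic} gives
\begin{equation}\label{eq:heat}
	\|p_k\|_\infty\leq C(k+1)^{-d/2}\,,\qquad p_{2k}(0)\geq c(k+1)^{-d/2}\,.
\end{equation}
Since $\|g_n\|_2^2=\sum_{j,k<n}p_{j+k}(0)$, for $n\geq1$ we have
\begin{equation}\label{eq:g2}
	\|g_n\|_2\asymp n^{(4-d)/4}\quad(d\leq3)\,,\qquad
	\|g_n\|_2^2\leq C\log(n+1)\quad(d\geq4)\,.
\end{equation}
Since $\|p_k\|_4\leq\|p_k\|_\infty^{3/4}\leq C(k+1)^{-3d/8}$, the triangle
inequality gives
\begin{equation}\label{eq:g4}
	\|g_n\|_\infty\leq\|g_n\|_4\leq C
	\begin{cases}
		n^{5/8}&d=1\,,\\
		n^{1/4}&d=2\,,\\
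		1&d\geq3\,.
	\end{cases}
\end{equation}

Finally, under \eqref{eq:critical} there is $b\in(0,1/2]$ such that
$\E e^{s\eta(0)}\leq e^{Cs^2}$ for $|s|\leq b$. By independence, for finitely
supported $f$,
\begin{equation}\label{eq:mgf}
	\E e^{\langle f,\eta\rangle}\leq e^{C\|f\|_2^2}
	\qquad\text{whenever }\|f\|_\infty\leq b\,.
\end{equation}

\section{Comparison with the divisible sandpile}\label{sec:comparison}

The hole potential $V_n=\sum_{t<n}P^{n-1-t}H_t$ satisfies $V_0=0$ and
$V_{t+1}=PV_t+H_t$. We first bound it at a site that no particle has left, and then
extend the bound to all sites by convexity.

\begin{lemma}\label{lem:hole}
	If $n\geq1$ and $0<\lambda<1/\|g_n\|_\infty$, then
	\[
		\E\bigl[\one\{U_n(0)=0\}\,e^{\lambda V_n(0)}\bigm|\eta\bigr]
		\leq e^{\langle\log(1-\lambda g_n),\,\eta\rangle}\,.
	\]
\end{lemma}

\begin{proof}
	For $0\leq t\leq n$, let $f_t\coloneqq\log(1-\lambda g_{n-t})$. These functions
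	are finitely supported, and $f_0\leq\cdots\leq f_n=0$. Let $t<n$. The identity
	$Pg_k=g_{k+1}-\one_{\{0\}}$ shows that $\log Pe^{f_{t+1}}=f_t$ off the origin.
	The exponential is one-Lipschitz on $(-\infty,0]$, so
	\[
		f_{t+1}-f_t\geq e^{f_{t+1}}-e^{f_t}=\lambda p_{n-1-t}\,.
	\]
	On the event $\{A_t(0)=0\}$, \eqref{eq:dynamics} and \eqref{eq:one-step}
	therefore give
	\[
		\E\bigl[e^{\langle f_{t+1},\zeta_{t+1}\rangle}\bigm|\F_t\bigr]
		=e^{\langle f_t,A_t\rangle-\langle f_{t+1},H_t\rangle}
		\leq e^{\langle f_t,\zeta_t\rangle-\lambda\langle p_{n-1-t},H_t\rangle}\,.
	\]
	The event $\{U_{t+1}(0)=0\}=\{U_t(0)=0,\ A_t(0)=0\}$ belongs to $\F_t$. Hence
	\[
		M_t\coloneqq\one\{U_t(0)=0\}\exp\Bigl\{\langle f_t,\zeta_t\rangle
		+\lambda\sum_{s<t}\langle p_{n-1-s},H_s\rangle\Bigr\}
	\]
	satisfies $\E[M_{t+1}\mid\F_t]\leq M_t$. The lemma is the inequality
	$\E[M_n\mid\eta]\leq M_0$.
\end{proof}

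\begin{proof}[Proof of Theorem~\ref{thm:additive}]
	The lower bound is in Lemma~\ref{lem:basic}. For the upper bound, fix $n\geq1$
	and let $\lambda\coloneqq b/\|g_n\|_4$.

	\step1 We show that, for $1\leq t\leq n$,
	\begin{equation}\label{eq:at-hole}
		\E\bigl[\one\{U_t(0)=0\}\,e^{\lambda(\Phi_t(0)+V_t(0))}\bigr]\leq C\,.
	\end{equation}
	By Lemma~\ref{lem:hole}, the left side is at most
	$\E e^{\langle f,\eta\rangle}$, where
	$f\coloneqq\lambda g_t+\log(1-\lambda g_t)$. Since
	$0\leq\lambda g_t\leq b\leq1/2$, we have $|f|\leq(\lambda g_t)^2$. Thus
	$\|f\|_\infty\leq b$ and $\|f\|_2^2\leq\lambda^4\|g_n\|_4^4\leq1$, and
	\eqref{eq:mgf} gives \eqref{eq:at-hole}.

	\step2 We bound the mean of $D_t\coloneqq\Phi_t+V_t-u_t$. The inequalities
	$u_{t+1}\geq\eta+Pu_t$ and $u_{t+1}\geq0$ give
	\[
		D_{t+1}\leq PD_t+H_t\qquad\text{and}\qquad D_{t+1}\leq\Phi_{t+1}+V_{t+1}\,.
	\]
	At sites where $U_{t+1}>0$ we use the first bound, in which $H_t=0$ by
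	\eqref{eq:complement}. Elsewhere we use the second. By convexity,
	\[
		e^{\lambda D_{t+1}}\leq Pe^{\lambda D_t}
		+\one\{U_{t+1}=0\}\,e^{\lambda(\Phi_{t+1}+V_{t+1})}\,.
	\]
	Take expectations, and use translation invariance, \eqref{eq:at-hole} and
	$D_0=0$. This gives $\E e^{\lambda D_n(0)}\leq1+Cn$. Now $\E\Phi_n(0)=0$, and
	$\E V_n(0)=\sum_{t<n}\E H_t(0)=\E U_n(0)$ by Lemma~\ref{lem:basic}. By Jensen's
	inequality,
	\[
		\E U_n(0)-\E u_n(0)=\E D_n(0)\leq\lambda^{-1}\log(1+Cn)
		\leq C\|g_n\|_4\log(n+1)\,.
	\]
	The theorem follows from \eqref{eq:g4}.
\end{proof}

\section{The logarithmic lower bound}\label{sec:lower}

Resampling a small fraction of the sites creates positive and negative
discrepancies, each with density $\eps$. They disappear only in opposite pairs. We
show that the density lost by time $t$ is at most $2t\eps^2$.

\begin{lemma}\label{lem:lower}
	If $\eta(0)$ is nonconstant with mean zero, then $S_t\geq c/(t+1)$ for all
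	$t\geq0$.
\end{lemma}

\begin{proof}
	\step1 We couple two copies of the process. Let $\eta'$ be an independent copy
	of $\eta$, let $\gamma\coloneqq\E(\eta'(0)-\eta(0))^+>0$, and let
	$0<\eps\leq\gamma$. Independently for each $x$, let $\widetilde\eta(x)$ equal
	$\eta'(x)$ with probability $\eps/\gamma$ and $\eta(x)$ otherwise. Then
	$\widetilde\eta$ has the law of $\eta$. Run both processes, marking the second
	with tildes. In round $s+1$, pair $\min\{A_s(x),\widetilde A_s(x)\}$ particles
	of each process at $x$ and give the two members of a pair the same step. All
	other choices are independent. Let
	\[
		\Delta_s\coloneqq\widetilde\zeta_s-\zeta_s
		=(\widetilde A_s-A_s)+(H_s-\widetilde H_s)\,.
	\]
	The variables $\Delta_0(x)$ are i.i.d., and $\E\Delta_0^\pm(0)=\eps$.

	The two brackets never have opposite signs, because $A=\zeta^+$ and
	$H=\zeta^-$. Place $|\Delta_s(x)|$ \textbf{charges} at $x$, each with the sign
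	of $\Delta_s(x)$. Let $|\widetilde A_s(x)-A_s(x)|$ of them follow the unpaired
	particles for one step, and leave the rest in place. If $Q^+$ and $Q^-$ count
	the positive and negative charges after this move, then \eqref{eq:dynamics}
	gives
	\begin{equation}\label{eq:charges}
		\Delta_{s+1}=Q^+-Q^-\,.
	\end{equation}

	\step2 We bound the number of opposite pairs that meet. Fix $t$, let
	$q_k(z)\coloneqq\P_z(0\in R_k)$, and define, for $0\leq s\leq t$,
	\[
		B_s\coloneqq\sum_zq_{2(t-s)}(z)\,\E\bigl[\Delta_s^+(0)\Delta_s^-(z)\bigr]\,.
	\]
	The term $z=0$ vanishes. By independence and symmetry,
	\[
		B_0=\eps^2\sum_{z\neq0}q_{2t}(z)=\eps^2\bigl(\E_0|R_{2t}|-1\bigr)
		\leq2t\eps^2\,.
	\]
	Let $s<t$ and $k\coloneqq2(t-s-1)$. Given the past, the move changes the
	displacement between two opposite charges by $i$ independent uniform steps,
	where $i\in\{0,1,2\}$ is determined by the past. Since $q_k\leq q_{k+1}$ and
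	$Pq_k\leq q_{k+1}$ for every $k$, we have $P^iq_k\leq q_{k+2}$. By translation
	invariance, we may sum over the positive charges that are at the origin before
	the move instead of those that are there after it. This gives
	\[
		\E Q^+(0)=\E\Delta_s^+(0)\,,\qquad
		\sum_zq_k(z)\,\E\bigl[Q^+(0)Q^-(z)\bigr]\leq B_s\,.
	\]
	In the last sum $q_k(0)=1$, and the terms with $z\neq0$ add up to at least
	$B_{s+1}$ because $\Delta_{s+1}^\pm\leq Q^\pm$. Hence every $B_s$ is finite and
	\begin{equation}\label{eq:meet}
		\E\bigl[Q^+(0)Q^-(0)\bigr]\leq B_s-B_{s+1}\,.
	\end{equation}

	\step3 We prove the lemma. Nonnegative integers satisfy $(i-j)^+\geq i-ij$. By
	\eqref{eq:charges} and \eqref{eq:meet}, the quantity $\E\Delta_s^+(0)-B_s$ is
	therefore nondecreasing in $s$. Since $\Delta_t^+\leq\widetilde A_t+H_t$,
	Lemma~\ref{lem:basic} gives
	\[
		2S_t\geq\E\Delta_t^+(0)\geq\eps-B_0\geq\eps-2t\eps^2\,.
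	\]
	With $\eps=\min\{\gamma,1/(4t+4)\}$, this yields $S_t\geq\eps/4$.
\end{proof}

\section{Growth of the expected odometer}\label{sec:growth}

It remains to estimate $\E u_n(0)$. Theorem~\ref{thm:master} needs only the lower
bound in the next lemma, and Corollary~\ref{cor:growth} uses the upper bounds as
well.

\begin{lemma}\label{lem:sandpile}
	Assume \eqref{eq:critical} and let $n\geq1$. Then
	$\E u_n(0)\asymp n^{(4-d)/4}$ if $d\leq3$, and $\E u_n(0)\leq C\log(n+1)$ if
	$d\geq4$.
\end{lemma}

\begin{proof}
	\step1 We prove the lower bound. Applying \eqref{eq:mgf} to
	$\pm bg_n/\|g_n\|_2$ gives
	\begin{equation}\label{eq:eighth}
		\|\Phi_n(0)\|_{L^8}\leq C\|g_n\|_2\,.
	\end{equation}
	Since $\E\Phi_n(0)^2=\Var(\eta(0))\,\|g_n\|_2^2$, H\"older's inequality yields
	$\E|\Phi_n(0)|\geq c\|g_n\|_2$. Induction in \eqref{eq:divisible} shows that
	$u_n\geq\Phi_n^+$. Thus $\E u_n(0)\geq\frac12\E|\Phi_n(0)|\geq c\|g_n\|_2$, and
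	we apply \eqref{eq:g2}.

	\step2 We prove the upper bound when $d\geq4$. In every dimension,
	\[
		u_{n+1}-\Phi_{n+1}=\max\bigl\{P(u_n-\Phi_n),\,-\Phi_{n+1}\bigr\}\,.
	\]
	Let $\Xi_n\coloneqq\max_{0\leq j\leq n}|\Phi_{n-j}(X_j)|$. Induction and the
	Markov property give $u_n(x)-\Phi_n(x)\leq\E_x\Xi_n$. From now on the walk starts
	at the origin and $\E$ averages over both $X$ and $\eta$, so that
	$\E u_n(0)\leq\E\Xi_n$.

	If $d\geq4$, then \eqref{eq:g4} provides a constant $\lambda>0$ with
	$\lambda g_n\leq b$ for all $n$. By Jensen's inequality, translation invariance
	and \eqref{eq:mgf},
	\[
		e^{\lambda\E\Xi_n}\leq\sum_{j=0}^n\E e^{\lambda|\Phi_j(0)|}
		\leq2(n+1)e^{C\|g_n\|_2^2}\,.
	\]
	Now \eqref{eq:g2} gives $\E\Xi_n\leq C\log(n+1)$.

	\step3 We prove the upper bound when $d\leq3$. For $j\leq n$ we have
	$\Phi_{2n-j}=\Phi_{n-j}+P^{n-j}\Phi_n$. Hence
	\[
		\Xi_{2n}\leq\max\{\Xi_n,\Xi_n'\}+\max_{0\leq j\leq n}|P^{n-j}\Phi_n(X_j)|\,,
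	\]
	where $\Xi_n'\coloneqq\max_{0\leq j\leq n}|\Phi_{n-j}(X_{n+j})|$ has the law of
	$\Xi_n$. Given $\eta$, the sequence $P^{n-j}\Phi_n(X_j)$ is a martingale. Its last
	term $\Phi_n(X_n)$ has, unconditionally, the law of $\Phi_n(0)$. Doob's
	inequality, \eqref{eq:eighth} and \eqref{eq:g2} give
	\[
		\|\Xi_{2n}\|_{L^8}\leq2^{1/8}\|\Xi_n\|_{L^8}+Cn^{(4-d)/4}\,.
	\]
	Since $(4-d)/4>1/8$, it follows that $\|\Xi_n\|_{L^8}\leq Cn^{(4-d)/4}$ when $n$
	is a power of two. The bound on $\E u_n(0)$ extends to all $n$ because $u_n$ is
	nondecreasing in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
	Lemmas~\ref{lem:basic} and~\ref{lem:lower} give $\E U_n(0)\geq\E u_n(0)$ and
	$\E U_n(0)\geq c\log n$, using only a first moment. This is the lower bound. The
	error term in Theorem~\ref{thm:additive} is at most $C\log n$ when $d\geq3$. When
	$d\leq2$, it is at most $Cn^{(4-d)/4}\leq C\E u_n(0)$ by
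	Lemma~\ref{lem:sandpile}. This is the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
	The order of $\E U_n(0)$ follows from Theorem~\ref{thm:master} and
	Lemma~\ref{lem:sandpile}. Since $S_t$ is nonincreasing,
	$(t+1)S_t\leq\E U_{t+1}(0)$, which gives both upper bounds on $S_t$. For $d\geq4$
	the lower bound is Lemma~\ref{lem:lower}. For $d\leq3$, fix an integer $m$ so
	large that $\E U_{mt}(0)-\E U_t(0)\geq t^{(4-d)/4}$ for all $t\geq1$. The left
	side is at most $mtS_t$, so $S_t\geq ct^{-d/4}$. Finally,
	$S_0=\E\eta(0)^+>0$.
\end{proof}

\section{Subcritical phase}\label{sec:subcritical}

We show that a given finite set is exponentially unlikely, in its size, to have all
its holes filled. We then apply this to the range of a particle, using the theorem
of \citet[Theorem~1]{DonskerVaradhan}: for every $a>0$,
\begin{equation}\label{eq:DV}
	\lim_{t\to\infty}t^{-d/(d+2)}\log\E_0e^{-a|R_t|}
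	\quad\text{exists and lies in }(-\infty,0)\,.
\end{equation}

In this section a particle is specified by its whole trajectory and by one label for
each time $t\geq0$. At each time, the unsettled particles at a site fill its unfilled
holes in increasing order of their current labels, with ties broken by a fixed order.
A site may start with both particles and holes, which then cancel at time zero. With
independent walks and independent uniform labels, this is the model of
Section~\ref{sec:intro}, where $\eta$ is the number of particles minus the number of
holes. Every quantity below depends on finitely many particles, so it is enough to
consider finite sets of them.

\begin{lemma}\label{lem:monotone}
	Suppose that particles are added or holes are removed. Then, at every time, each
	particle that was active is still active, and no site has more unfilled holes
	than before. Adding one particle lowers $\sum_{x\in R}H_t(x)$ by at most one, for
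	every finite set $R$.
\end{lemma}

\begin{proof}
	We prove the first claim by induction on time. At each site, the particles
	competing for holes in the new system include those in the old system, and they
	compete for no more holes. So no more holes are left over, and a particle whose
	rank was too high to settle in the old system does not settle in the new one.

	By the first claim, adding one particle raises the number of settled particles
	by at most one. This is also the number of filled holes. Since $H_t$ does not
	increase at any site, the second claim follows.
\end{proof}

Let $\omega$ be a random finite set of particles, and let $a>0$ satisfy
$\E e^{a|\omega|}\leq2$. A \textbf{sprinkling} for $\omega$ is a random set $\sigma$
with law
\[
	\P(\sigma\in\cdot\,)=\E\bigl[(e^{a|\omega|}-1)\one\{\omega\in\cdot\,\}\bigr]
	+\bigl(2-\E e^{a|\omega|}\bigr)\one\{\varnothing\in\cdot\,\}\,.
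\]

\begin{lemma}\label{lem:sprinkle}
	Let $Z$ be a bounded measurable function of a finite set of particles, and
	suppose that adding one particle lowers $Z$ by an amount in $[0,1]$. Let
	$\omega_1,\ldots,\omega_m$ satisfy $\E e^{a|\omega_i|}\leq2$, let $\sigma_i$ be a
	sprinkling for $\omega_i$, and let these $2m$ sets be independent. Then
	\[
		\E\exp\Bigl\{-aZ\Bigl(\bigcup_i\omega_i\Bigr)\Bigr\}
		\leq\exp\Bigl\{-a\,\E Z\Bigl(\bigcup_i(\omega_i\cup\sigma_i)\Bigr)\Bigr\}\,.
	\]
\end{lemma}

\begin{proof}
	Suppose first that $m=1$, and drop the index. Let $\omega'$ be an independent
	copy of $\omega$, and let
	\[
		Y\coloneqq Z(\omega)-Z(\omega')\,,\qquad
		L\coloneqq Z(\omega)-Z(\omega\cup\omega')\,.
	\]
	Then $Y$ is symmetric and $Y^+\leq L\leq|\omega'|$. For $s\geq0$ we have
	$e^s+e^{-s}-2=(1-e^{-s})(e^s-1)\leq s(e^s-1)$. Jensen's inequality and symmetry
	therefore give
	\begin{align*}
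		e^{a\E Z(\omega)}\,\E e^{-aZ(\omega)}\leq\E e^{aY}
		&=1+\E\bigl[(e^{aY}+e^{-aY}-2)\one\{Y>0\}\bigr]\\
		&\leq1+a\,\E\bigl[L(e^{a|\omega'|}-1)\bigr]
		=1+a\,\E\bigl[Z(\omega)-Z(\omega\cup\sigma)\bigr]\,.
	\end{align*}
	The case $m=1$ follows from $1+s\leq e^s$.

	For general $m$, apply this case to $\omega_m$ with the other sets held fixed.
	The function $\xi\mapsto\E Z(\xi\cup\omega_m\cup\sigma_m)$ again satisfies the
	hypotheses, so induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
	\step1 We prove the lower bound. A particle cannot settle by time $t$ if
	$\eta\geq0$ on its range. Hence
	$S_t\geq\P(\eta(0)>0)\,\E_0[\P(\eta(0)\geq0)^{|R_t|-1}]$. Since
	$0<\P(\eta(0)\geq0)<1$, the lower bound follows from \eqref{eq:DV}.

	\step2 We reduce to the case in which every site has the same number of holes.
	Choose an integer $K\geq1$ such that $\E\max\{\eta(0),-K\}=-2\delta$ with
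	$\delta>0$. Start each site $x$ with a set $\omega_x$ of $(\eta(x)+K)^+$
	particles and with $\max\{K,-\eta(x)\}$ holes. The difference of these two
	numbers is $\eta(x)$. By Lemma~\ref{lem:monotone}, keeping only $K$ holes at each
	site can only increase $S_t$, so we work with that system. The variable
	$N\coloneqq|\omega_0|$ has mean $K-2\delta$ and an exponential moment. By
	dominated convergence, we can fix $a>0$ with
	\[
		\E e^{aN}\leq2\,,\qquad\E\bigl[N(e^{aN}-1)\bigr]\leq\delta\,.
	\]

	Let $\widehat\omega_x\coloneqq\omega_x\cup\sigma_x$, where the $\sigma_x$ are
	independent sprinklings. Given its size, $\sigma_x$ consists of particles with
	independent walks and labels, and $\E|\sigma_x|\leq\delta$. The sets
	$\widehat\omega_x$ thus define an instance of the model with mean at most
	$-\delta$. By Lemma~\ref{lem:basic}, its hole counts satisfy
	\begin{equation}\label{eq:holes-remain}
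		\E\widehat H_t(x)\geq\delta\qquad\text{for all }t\text{ and }x\,.
	\end{equation}

	\step3 We prove the upper bound. Fix $t$ and a finite set $R$ containing the
	origin. Regard $Z\coloneqq\sum_{x\in R}H_t(x)$ as a function of the particles
	that start within distance $t$ of $R$. By Lemma~\ref{lem:monotone}, it satisfies
	the hypotheses of Lemma~\ref{lem:sprinkle}. Let $\omega_*$ and
	$\widehat\omega_*$ be the unions of $\omega_x$ and of $\widehat\omega_x$ over the
	sites $x\neq0$ within that distance. For a deterministic finite set $\xi$ of
	particles started at the origin,
	\[
		Z(\xi\cup\widehat\omega_*)\geq Z(\widehat\omega_*)-|\xi|
		\geq Z(\widehat\omega_0\cup\widehat\omega_*)-|\xi|\,.
	\]
	Apply Lemma~\ref{lem:sprinkle} to $Z(\xi\cup\cdot\,)$ and use
	\eqref{eq:holes-remain}. This gives
	\[
		\P\bigl(Z(\xi\cup\omega_*)=0\bigr)\leq\E e^{-aZ(\xi\cup\omega_*)}
		\leq e^{a|\xi|-a\delta|R|}\,.
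	\]

	Now condition on $\omega_0=\xi$, pick a particle of $\xi$, and let $R$ be the
	range of its trajectory through time $t$. If this particle is active at time
	$t$, then each site of $R$ had all its holes filled by the end of the particle's
	visit, so $Z=0$. Summing over the particles of $\omega_0$ and averaging gives
	\[
		S_t\leq\E\bigl[Ne^{aN}\bigr]\,\E_0e^{-a\delta|R_t|}\,.
	\]
	The first factor is finite by the choice of $a$, and \eqref{eq:DV} completes the
	proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bou-Rabee and Panagiotis(2026a)]{BPpark}
Ahmed Bou-Rabee and Christoforos Panagiotis,
\emph{Sharpness and critical scaling of parking},
\href{https://arxiv.org/abs/2609.02820}{arXiv:2609.02820}.

\bibitem[Bou-Rabee and Panagiotis(2026b)]{BPsand}
Ahmed Bou-Rabee and Christoforos Panagiotis,
\emph{Quantitative explosion and percolation of the divisible sandpile},
\href{https://arxiv.org/abs/2609.02829}{arXiv:2609.02829}.

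\bibitem[Bramson and Lebowitz(1991)]{BL}
Maury Bramson and Joel L. Lebowitz,
\emph{Asymptotic behavior of densities for two-particle annihilating random walks},
J. Statist. Phys. \textbf{62} (1991), 297--372.

\bibitem[Cabezas, Rolla and Sidoravicius(2018)]{CRS}
Manuel Cabezas, Leonardo T. Rolla, and Vladas Sidoravicius,
\emph{Recurrence and density decay for diffusion-limited annihilating systems},
Probab. Theory Related Fields \textbf{170} (2018), 587--615.

\bibitem[Damron, Gravner, Junge, Lyu and Sivakoff(2019)]{DGJLS}
Michael Damron, Janko Gravner, Matthew Junge, Hanbaek Lyu, and David Sivakoff,
\emph{Parking on transitive unimodular graphs},
Ann. Appl. Probab. \textbf{29} (2019), 2089--2113.

\bibitem[Damron, Lyu and Sivakoff(2021)]{DLS}
Michael Damron, Hanbaek Lyu, and David Sivakoff,
\emph{Stretched exponential decay for subcritical parking times on $\Z^d$},
Random Structures Algorithms \textbf{59} (2021), 143--154.

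\bibitem[Donsker and Varadhan(1979)]{DonskerVaradhan}
Monroe D. Donsker and S. R. Srinivasa Varadhan,
\emph{On the number of distinct sites visited by a random walk},
Comm. Pure Appl. Math. \textbf{32} (1979), 721--747.

\bibitem[Grimmett and Piza(1997)]{GrimmettPiza}
Geoffrey R. Grimmett and M. S. T. Piza,
\emph{Decay of correlations in random-cluster models},
Comm. Math. Phys. \textbf{189} (1997), 465--480.

\bibitem[Jerison, Levine and Sheffield(2012)]{JLS}
David Jerison, Lionel Levine, and Scott Sheffield,
\emph{Logarithmic fluctuations for internal DLA},
J. Amer. Math. Soc. \textbf{25} (2012), 271--301.

\bibitem[Johnson, Junge, Lyu and Sivakoff(2023)]{JJLS}
Tobias Johnson, Matthew Junge, Hanbaek Lyu, and David Sivakoff,
\emph{Particle density in diffusion-limited annihilating systems},
Ann. Probab. \textbf{51} (2023), 2301--2344.

\bibitem[Lawler and Limic(2010)]{LawlerLimic}
Gregory F. Lawler and Vlada Limic,
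\emph{Random walk: a modern introduction},
Cambridge University Press, Cambridge, 2010.

\bibitem[Levine and Peres(2009)]{LevinePeres09}
Lionel Levine and Yuval Peres,
\emph{Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile},
Potential Anal. \textbf{30} (2009), 1--27.

\bibitem[Maurey(1991)]{Maurey}
Bernard Maurey,
\emph{Some deviation inequalities},
Geom. Funct. Anal. \textbf{1} (1991), 188--197.

\bibitem[Przykucki, Roberts and Scott(2023)]{PRS}
Micha\l{} Przykucki, Alexander Roberts, and Alex Scott,
\emph{Parking on the integers},
Ann. Appl. Probab. \textbf{33} (2023), 1076--1101.

\end{thebibliography}

\end{document}
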